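# Partial dislocations and stacking faults in the limit of a three-dimensional FCC lattice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Γ-limit, as the lattice spacing vanishes, of a harmonic model of a three-dimensional face-centred cubic crystal. All four families of close-packed planes can slip by Shockley vectors, and hexagonal stacking carries a small energy. No assumption is made on the shape or on the separation of the defects. Configurations of bounded energy converge to networks of perfect and partial dislocations in which the partial ones bound planar stacking faults. The limit energy is the relaxation of line tension plus fault area. For isotropic elasticity with Poisson ratio in $[0,\frac13]$, the relaxation does not change the energy of networks of Shockley, stair-rod and Hirth dislocations.

## 1. Introduction

A face-centred cubic (FCC) crystal is a stack …ABCABC… of triangular layers, in four different ways. If everything above one layer is displaced by a Shockley vector, which is not a lattice vector, the packing stays close but the sequence becomes …ABCACABC…. Two layers now have a hexagonal close-packed (HCP) environment. This defect is a stacking fault, and its boundary inside the crystal is a partial dislocation. Faults are cheap, so dislocations in FCC metals split into partials. Faults on different planes join along stair-rod dislocations, forming extended junctions and tetrahedra [18, Chapter 10].

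**Earlier work and goal of this paper.** Bach, Cicalese, Garroni and Orlando [5] derived partial dislocations and stacking faults from a lattice model by Γ-convergence. Their model is two-dimensional and has a scalar displacement. Its limit consists of core energies, a renormalised energy and the length of horizontal faults. They present it as a first step towards the three-dimensional FCC/HCP problem. Related planar models are studied in [6, 17]. Recently Garroni and Palladino [14] obtained line tension plus fault area from a scalar phase field on a single slip plane, when the intermediate wells have height $\varepsilon|\log\varepsilon|$. We use the same scaling.

In three dimensions, line-tension limits were proved in [10, 7] for regularised elasticity and in [11] for a variant of the Ariza–Ortiz lattice model [3]. These results do not include faults, and they assume that the dislocations are dilute. Removing this assumption is listed as open in [11]. In two dimensions it has been removed, see [12, 15, 2].

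Our goal is to treat the three-dimensional FCC/HCP problem at the order of the line tension. The model has vector displacements, is invariant under infinitesimal rotations, allows slip on all close-packed planes, and has no diluteness constraint.

**Setup of the model.** Let $\mathcal L=\{x\in\mathbb Z^3: x_1+x_2+x_3\text{ even}\}$ and
$$m_1=\tfrac12(1,1,1),\quad m_2=\tfrac12(1,-1,-1),\quad m_3=\tfrac12(-1,1,-1),\quad m_4=\tfrac12(-1,-1,1).$$
A *$k$-plane* is a plane orthogonal to $m_k$, oriented by $m_k$. The twelve nearest-neighbour vectors are $e_{kl}=m_k-m_l$. We set
$$p_k=e_{k,k+1}-\tfrac43m_k\quad(k=1,\dots,4,\ \text{indices mod }4),\qquad p_{4+i}=a_i=e_{i4}\quad(i=1,2,3).$$
For $k\le4$, $p_k$ is a Shockley vector of the $k$-planes. The $a_i$ form a basis of $\mathcal L$.

Fix an open, bounded, convex set $\Omega\subset\mathbb R^3$. A *slip* is a function $\xi(x,y)=-\xi(y,x)$ on nearest-neighbour bonds which vanishes unless $\varepsilon[x,y]\subset\Omega$ and satisfies
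$$\xi(x,y)\in s(x,y)\,p_k-s(y,x)\,p_l+\mathcal L\quad\text{if }y-x=e_{kl},\tag{1.1}$$
with *labels* $s\in\{0,1\}$. Such a bond goes up one layer in family $k$ and down one layer in family $l$. The two labels record whether these layers are stacked regularly or have slipped.

For a displacement $u:\mathcal L\to\mathbb R^3$ let
$$\beta(x,y)=\xi(x,y)-(u(y)-u(x)),\qquad \lambda(x,y)=\beta(x,y)\cdot(y-x).$$
Up to an irrelevant sign, these are the elastic distortion and the elongation of the bond. Each bond is an edge of exactly one tetrahedron $\{x,x+a_1,x+a_2,x+a_3\}$. The *strain* $E(x)$ is the symmetric matrix with $E(x)(z-y)\cdot(z-y)=\lambda(y,z)$ on the six edges of this tetrahedron. The *Burgers vector* $B(T)$ of an oriented lattice triangle is the sum of $\xi$, or equivalently of $\beta$, along $\partial T$. The energy is
$$F_\varepsilon(u,\xi)=\frac{\varepsilon}{|\log\varepsilon|}\big(\mathcal E^{\rm el}+\mathcal E^{\rm core}\big)+\frac{\gamma\,\varepsilon^2}{2\sqrt3}\,\mathcal E^{\rm hcp},\tag{1.2}$$
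$$\mathcal E^{\rm el}=\sum_{x,y}\mathbb K(x-y)E(x):E(y),\qquad \mathcal E^{\rm core}=\sum_Tw(B(T)),\qquad \mathcal E^{\rm hcp}=\sum_x\sum_{k\ne l}|s(x,x+e_{kl})-s(x-e_{kl},x)|.$$
Here $\gamma\ge0$, the sum in $\mathcal E^{\rm core}$ runs over nearest-neighbour triangles, and $w$ is even with $w(0)=0$ and $w(b)\ge c|b|$. The force constants $\mathbb K(z)=\mathbb K(-z)^T$ have finite range and satisfy $\mathcal E^{\rm el}\ge c\sum|E|^2$ for all $E\in\ell^2$. We put $\mathcal E^{\rm el}=+\infty$ if $E\notin\ell^2$. The elasticity tensor is $\mathbb C=\sum_z\mathbb K(z)$, and every positive definite tensor can occur.

For $s\equiv0$ and $\mathcal E^{\rm el}=\frac12\sum\lambda^2$ this is the Ariza–Ortiz model in the form used in [16]. Partial slips were used in that framework for graphene in [4]. The last term in (1.2) counts HCP sites. Indeed, consecutive layers are offset by $p_k$ if $s=0$ and by $2p_k\equiv-p_k$ if $s=1$, so a layer is hexagonal exactly when the labels below and above it differ.

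The *dislocation measure* is $\mu_\xi=\sum_TB(T)\otimes[\![\varepsilon T^*]\!]$. Here $T^*$ joins the centres of the two cells adjacent to $T$, oriented by the right-hand rule, and $[\![\alpha]\!]=t\,\mathcal H^1\llcorner\alpha$ for a curve $\alpha$ with unit tangent $t$. As in [5] we set
$$\mathcal F_\varepsilon(\mu)=\inf\{F_\varepsilon(u,\xi):\mu_\xi=\mu\}.$$
We use the norm $\|\mu\|_{\rm flat}=\sup\{\langle\mu,A\rangle:A\in C_c^\infty,\ |\operatorname{curl}A|\le1\}$.

**Main results.** A *cycle* is a compactly supported integral 1-current without boundary, viewed as a vector measure. The limit configurations are the *networks*
$$X(\Omega)=\Big\{\mu=\sum_{k=1}^7p_k\otimes\zeta_k:\ \zeta_k\text{ cycles in }\overline\Omega,\ \ m_k\cdot\zeta_k=0\text{ for }k\le4\Big\}.$$
For $k\le4$, $\zeta_k$ is a countable sum of closed curves lying in $k$-planes. The *faults* of $\mu$ are the parts of these planes where the total winding number is $1$ (intrinsic faults) or $2$ (extrinsic faults) modulo $3$. They depend only on $\mu$ (Lemma 5.1), and $\mathbb A(\mu)$ denotes their total area.

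Let $Q(A)=\frac12\mathbb CA^{\rm sym}:A^{\rm sym}$. The classical line tension of a straight dislocation is
$$\psi(b,t)=\frac1{4\pi^2}\int_{\mathbb S^2\cap t^\perp}\min_{v\in\mathbb R^3}Q\big(b\otimes(t\times\omega)+v\otimes\omega\big)\,d\mathcal H^1(\omega),\tag{1.3}$$
and it is comparable to $|b|^2$. For a network $\mu=b\otimes t\,\mathcal H^1\llcorner\Gamma$ let
$$\mathcal F_0(\mu)=\int_\Gamma\psi(b,t)\,d\mathcal H^1+\gamma\,\mathbb A(\mu).$$
Let $X_{\rm pol}(\Omega)$ consist of the networks whose $\zeta_k$ are polygonal and lie in $\Omega$. We define
$$\mathcal F(\mu)=\inf\big\{\liminf_n\mathcal F_0(\mu_n):\ \mu_n\in X_{\rm pol}(\Omega),\ \|\mu_n-\mu\|_{\rm flat}\to0\big\}.$$

**Theorem 1.1.** *The following holds as $\varepsilon\to0$.*

*(i) (Compactness) If $\sup_\varepsilon\mathcal F_\varepsilon(\mu_\varepsilon)<\infty$, then a subsequence converges in the flat norm to some $\mu\in X(\Omega)$. Along it, the discrete faults (Section 2.3) converge to the faults of $\mu$ in the flat norm modulo $3$.*

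*(ii) (Lower bound) If $\mu_\varepsilon\to\mu$ in the flat norm, then $\liminf\mathcal F_\varepsilon(\mu_\varepsilon)\ge\mathcal F(\mu)$.*

*(iii) (Upper bound) For every $\mu\in X(\Omega)$ there are $\mu_\varepsilon\to\mu$ with $\limsup\mathcal F_\varepsilon(\mu_\varepsilon)\le\mathcal F(\mu)$.*

The second theorem describes $\mathcal F$. Call a pair $(b,t)$ with $|t|=1$ *admissible* if $b\in\mathcal L+\sum_{k\le4,\ m_k\cdot t=0}\mathbb Zp_k$. Only such pairs occur in networks. Set
$$\psi_*(b,t)=\sup\{b\cdot At:\ A\in\mathbb R^{3\times3},\ b'\cdot At'\le\psi(b',t')\text{ for all admissible }(b',t')\}.$$

**Theorem 1.2.** *(i) For every $\mu\in X(\Omega)$ the energy $\mathcal F(\mu)$ is finite, and*
$$\int_\Gamma\psi_*(b,t)\,d\mathcal H^1+\gamma\,\mathbb A(\mu)\le\mathcal F(\mu)\le\mathcal F_0(\mu).$$
*(ii) Let $\mathbb C$ be isotropic, with shear modulus $G$ and Poisson ratio $\nu\in[0,\frac13]$. Suppose that $\mu\in X(\Omega)$ consists of stair-rod, Hirth and Shockley dislocations, that is, $|b|^2\in\{\frac29,\frac49,\frac23\}$ a.e. Then*
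$$\mathcal F(\mu)=\frac{G}{4\pi(1-\nu)}\int_\Gamma\big(|b|^2-\nu(b\cdot t)^2\big)\,d\mathcal H^1+\gamma\,\mathbb A(\mu).$$

For example, let $T_1,\dots,T_4$ be the faces of a regular tetrahedron of edge $\ell$, with $T_k$ in a $k$-plane. The stacking fault tetrahedron is $\mu=-\frac13\sum m_k\otimes[\![\partial T_k]\!]$, and (ii) gives $\mathcal F(\mu)=\frac{G\ell}{3\pi(1-\nu)}+\sqrt3\gamma\ell^2$. On the other hand, a perfect glide loop has $\mathcal F<\mathcal F_0$, because it can split into two nested Shockley loops.

**Proof strategy and main contributions.** There are two obstacles. First, the energy bounds the length of the dislocations only by $|\log\varepsilon|$, and it does not control rotations. Second, the height of a fault cannot be changed locally without creating a step of finite line energy. Hence the cut-and-paste arguments of [8] are not available.

We deal with both by *decimation*. Summing the slip along the bonds of a randomly shifted sublattice gives a slip of the same kind on a coarser FCC lattice, so the crystallographic constraints hold exactly at every scale. The basic estimate is a contraction inequality for the concave mass $\sum|B|^{3/4}$ (Proposition 4.1). At a typical scale almost no dislocations merge. The geometry of the close-packed planes then forces most of them to be straight isolated arcs (Proposition 4.2). We bound the energy of these arcs by duality and remove everything else.

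Several ingredients have known antecedents. Random grids come from the deformation theorem [13] and its use in [1]. Selecting a good scale by a monotone quantity is an idea of [9]. Dyadic sums of concave masses are standard in branched transport [20]. The removal step uses the Jerrard–Sandier ball growth [19].

We also point out what is not proved. The model is geometrically linear and the crystal is infinite. We find the leading order only, and not a renormalised energy as in [5]. Apart from the cases in which the bounds of Theorem 1.2(i) agree, we do not claim that $\mathcal F$ has an integral representation.

## 2. Set up for the discrete model

### 2.1. Basic notation

We write $L=|\log\varepsilon|$. Constants $c,C$ depend only on the model and on the energy bound under consideration.

The curl acts on rows, and $\operatorname{inc}\chi=\operatorname{curl}((\operatorname{curl}\chi)^T)$. If $\chi$ is symmetric, so is $\operatorname{inc}\chi$. If $\sigma$ is symmetric and divergence free, then $\operatorname{inc}\operatorname{inc}\sigma=\Delta^2\sigma$.

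A *flow* is a finite graph in $\mathbb R^3$ with multiplicities $b_e$ satisfying Kirchhoff's law. We identify it with $\mu=\sum b_e\otimes[\![e]\!]$. Suppose that the edges have length at most $h$ and that a map $\pi$ moves each vertex by at most $h$. By Kirchhoff's law, $\pi\mu-\mu$ is the sum over the edges $e=[x,y]$ of the closed quadrilaterals $x,\pi x,\pi y,y$, with multiplicity $b_e$. Each of them bounds an area at most $Ch^2$, so
$$|\langle\pi\mu-\mu,A\rangle|\le Ch^2\|\operatorname{curl}A\|_\infty\sum_{\operatorname{dist}(e,\operatorname{supp}A)\le Ch}|b_e|.\tag{2.1}$$

### 2.2. The discrete lattice

We have $m_j\cdot e_{kl}=\delta_{jk}-\delta_{jl}$. The *lattice planes* $\{m_k\cdot x\in\mathbb Z\}$ cut space into regular tetrahedra and octahedra, the *cells*. Their faces are the nearest-neighbour triangles. A *$k$-slab* is the region between two consecutive lattice $k$-planes. The segments $T^*$ form the *dual graph*. We use four elementary facts.

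**(L1)** Each dual edge has length $\sqrt3/2$, joins a tetrahedron to an octahedron, and crosses exactly one lattice plane. The centre of an octahedron lies on the mid-planes of all four slabs containing it.

**(L2)** A dual path that crosses no lattice plane twice is a shortest path. By periodicity, the distance between two of its points is at least $c$ times the length of the path between them.

**(L3)** The centres of the four cells around a bond span a rhombus of area $1/\sqrt2$ orthogonal to the bond. If the bond crosses a $k$-slab, the rhombus lies in this slab, and its projection onto the mid-plane has area $1/\sqrt3$.

**(L4)** For $k\le4$ we have $3p_k\in\mathcal L$. If an integer combination of at most three of $p_1,\dots,p_4$ lies in $\mathcal L$, its coefficients are divisible by $3$. Indeed, $3p_k\equiv-4m_k$ modulo $3\mathbb Z^3$, and any three of the vectors $4m_k$ have determinant $\pm32$.

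In particular $\xi$ determines the labels, and nonzero Burgers vectors satisfy $|B|\ge\sqrt2/3$. A triangle is *charged* if $B(T)\ne0$. The measure $\mu_\xi$ is a flow, because $B$ sums to zero over the faces of each cell.

### 2.3. Discrete faults

The *discrete fault* $\Sigma_k(\mu_\xi)$ is the sum of the projected rhombi of (L3) over the bonds with $m_k\cdot(y-x)=1$. Each rhombus is scaled by $\varepsilon$ and has multiplicity $s(x,y)$. In the next lemma we also allow the label $2$, which arises after decimation.

**Lemma 2.1.** *Let $\xi$ be a slip with labels in $\{0,1,2\}$. Then $\mu_\xi=\sum_{k=1}^7p_k\otimes\zeta_k$, where the $\zeta_k$ are integer flows on the dual graph with multiplicities $|n_k(T)|\le C|B(T)|$. For $k\le4$ we have $|n_k|\le2$, the flow $\zeta_k$ crosses no lattice $k$-plane, and its projection $\bar\zeta_k$ onto the mid-planes of the $k$-slabs equals $\partial\Sigma_k(\mu_\xi)$. The labels are determined by $\mu_\xi$, and*
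$$\#\{(x,y):s(x,y)\neq0\}\le C\varepsilon^{-1}\#\{T:B(T)\ne0\}.\tag{2.2}$$

*Proof.* For $k\le4$ let $\xi_k(x,y)$ be $s(x,y)$, $-s(y,x)$ or $0$, according as $m_k\cdot(y-x)$ is $1$, $-1$ or $0$. By (1.1), $\xi=\sum_{k=1}^7\xi_kp_k$ with integers $\xi_5,\xi_6,\xi_7$. Let $n_k(T)$ be the sum of $\xi_k$ along $\partial T$. The corresponding flow $\zeta_k$ is the sum of the boundaries of the rhombi in (L3), weighted by $\xi_k$. This gives the formula for $\bar\zeta_k$.

Let $k\le4$. If $T$ lies in a $k$-plane, then $n_k(T)=0$. Otherwise $n_k(T)$ is a difference of two labels. Thus at most three of $n_1(T),\dots,n_4(T)$ are nonzero. By (L4) they are determined modulo $3$ by $B(T)$, and they vanish if $B(T)=0$. The bound $|n_k|\le C|B|$ follows for all $k\le7$.

Finally, each bond crossing a slab belongs to a straight strip of triangles inside that slab. Along the strip the label changes only at charged triangles, by an amount determined by $B$, and it vanishes after $C/\varepsilon$ steps. This proves the last two claims. ∎

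### 2.4. Comparison between strain and Burgers vectors

**Lemma 2.2.** *Let $T$ be a nearest-neighbour triangle dilated by an integer $K$ and translated by a lattice vector. For every antisymmetric bond field $\beta$,*
$$|B(T)|\le CK\Big({\sum}'|\lambda|+{\sum}'|B|\Big),$$
*where the sums run over the bonds and the nearest-neighbour triangles within distance $C$ of $\partial T$.*

*Proof.* Let $\bar\beta(x)=\sum_{i=1}^3\beta(x,x+a_i)\otimes m_i$. On an edge $(y,z)$ of the tetrahedron at $x$, the difference $\beta(y,z)-\bar\beta(x)(z-y)$ is zero or the Burgers vector of a face. In particular
$$|E(x)-\bar\beta^{\rm sym}(x)|\le C\sum_{T'\ni x}|B(T')|.\tag{2.3}$$
Let $D_k^+$ be the forward difference along $a_k$, and let $g_{kij}=D^+_k(a_j\cdot\bar\beta a_i)$. The sum $g_{kij}+g_{kji}$ is controlled by nearby values of $\bar\beta^{\rm sym}$. The difference $g_{kij}-g_{ikj}$ is a component of the circulation around two adjacent triangles. A tensor that is antisymmetric in $(i,j)$ and symmetric in $(k,i)$ vanishes. Hence $|D_k^+\bar\beta(x)|$ is bounded by $C$ times the sum of $|\lambda|$ and $|B|$ near $x$. This is a discrete form of Nye's formula.

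Summing along $\partial T$, we find a constant matrix $\bar\beta_0$ with $|\beta(y,z)-\bar\beta_0(z-y)|\le C({\sum}'|\lambda|+{\sum}'|B|)$ on all $3K$ bonds of $\partial T$. A constant matrix has no circulation, and the claim follows. ∎

Let $P_0$ be the parallelepiped spanned by the $a_i$, which has volume $2$. We set $E_\varepsilon=\varepsilon^{-1}E(x)$ on $\varepsilon(x+P_0)$.

**Lemma 2.3.** *Let $\chi\in C_c^\infty$ be symmetric, and let $U$ be the $C\varepsilon$-neighbourhood of its support. Then*
$$\Big|\int\operatorname{inc}\chi:E_\varepsilon-\langle\mu_\xi,(\operatorname{curl}\chi)^T\rangle\Big|\le C\varepsilon\Big(\|\nabla^3\chi\|_\infty\int_U|E_\varepsilon|+\|\nabla^2\chi\|_\infty|\mu_\xi|(\mathbb R^3)\Big).$$

*Proof.* By scaling take $\varepsilon=1$. Define $\operatorname{curl}^\pm$ and $\operatorname{inc}^\pm$ by replacing $\nabla$ with $\sum_{i\le3}m_iD_i^\pm$, where $D_i^-$ is the backward difference. The differences commute, so $\operatorname{inc}^-\chi$ is symmetric. By Taylor's formula and (2.3), the integral equals, up to the stated error,
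$$2\sum_x\operatorname{inc}^-\chi:\bar\beta=2\sum_x(\operatorname{curl}^-\chi)^T:\operatorname{curl}^+\bar\beta .$$
Since $m_1\times m_2=a_3/2$ and cyclically, we have $2\operatorname{curl}^+\bar\beta(x)=\sum_iB_i(x)\otimes a_i$. Here $B_i(x)$ is the circulation around the face of $x+P_0$ at $x$ that is transversal to $a_i$. Up to the stated error, the sum is therefore $\langle\pi\mu_\xi,(\operatorname{curl}\chi)^T\rangle$, where $\pi$ sends the centre of a cell to the centre of the parallelepiped containing it. We conclude by (2.1). ∎

## 3. Set up for the continuum model

### 3.1. Cycles and flat norms

We write $\mathbf M$ for the mass of a current. The flat norm modulo $3$ of an integral 2-current is
$$\|\Sigma\|_3=\inf\{\mathbf M(S)+\mathbf M(U):\Sigma\equiv S+\partial U\bmod 3\}.$$
We use three facts from [13, 4.2.17, 4.2.25, 4.2.26].

- Integral currents in a fixed ball, with bounded mass and boundary mass, are compact for flat convergence.
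- An integral 1-current is the sum of finitely many open and countably many closed simple Lipschitz curves, whose lengths add up to its mass.
- The area of the set where the multiplicity of an integral 2-current is not divisible by $3$ (its mass modulo $3$) is lower semicontinuous under flat convergence.

A cycle is *$k$-planar* if $m_k\cdot\zeta=0$. Each curve in its decomposition then lies in a $k$-plane. Adding the winding numbers of these curves gives an integral 2-current $\Sigma(\zeta)$ with
$$\partial\Sigma(\zeta)=\zeta,\qquad\mathbf M(\Sigma(\zeta))\le\operatorname{diam}(\operatorname{supp}\zeta)\,\mathbf M(\zeta).\tag{3.1}$$
It is the only compactly supported integral current with boundary $\zeta$ and normal parallel to $m_k$. Indeed, the difference of two such currents is the boundary of a compactly supported function of $m_k\cdot x$ alone, and such a function vanishes.

If $\zeta$ is polygonal and $k$-planar, $S$ is a polyhedral chain, and both lie in a fixed ball, then
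$$\zeta\equiv\partial S\bmod3\quad\Longrightarrow\quad\|\Sigma(\zeta)\|_3\le C\,\mathbf M(S).\tag{3.2}$$
To see this, note that $\Sigma(\zeta)-S$ is the boundary modulo $3$ of a $\mathbb Z/3\mathbb Z$-valued function supported in the ball. Fix a direction orthogonal to $m_k$. The function vanishes on almost every line in this direction that misses $S$, so its support has volume at most $C\mathbf M(S)$.

**Lemma 3.1.** *A flow $\mu=\sum b_e\otimes[\![e]\!]$ contained in a ball of radius $r$ satisfies*
$$\|\mu\|_{\rm flat}^{3/4}\le Cr^{1/2}\sum_e|b_e|^{3/4}\,\mathcal H^1(e).$$

*Proof.* Let $z$ be uniformly distributed modulo $r\mathcal L$. For $h=2^{-i}r$, $i\geq 0$, let $\mu^{h}$ be the flow on the dual graph of $z+h\mathcal L$ whose multiplicities $B^h(T)$ are the fluxes of $\mu$ through the triangles. An edge $e$ crosses on average at most $C\mathcal H^1(e)/h$ triangles. Hence
$$\mathbb E\sum_T|B^h(T)|^{3/4}\le Ch^{-1}\sum_e|b_e|^{3/4}\mathcal H^1(e).$$
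The flow $\mu^{2h}$ is obtained from $\mu^h$ by moving the centre of each cell to the centre of the larger cell containing it. Likewise $0$ is obtained from $\mu^r$ by a constant map, and $\mu^h$ is obtained from a subdivision of $\mu$ into $O(1/h)$ edges. By (2.1), $\mu^h\to\mu$ and
$$\|\mu\|_{\rm flat}^{3/4}\le C\sum_hh^{3/2}\sum_T|B^h(T)|^{3/4}.$$
It remains to take expectations. ∎

### 3.2. Straight dislocations and the energy at one scale

For $q\neq0$ and $\omega=q/|q|$ define a linear map on matrices by
$$\hat{\mathsf N}(q)[b\otimes t]=-\frac{\iota}{|q|}\big(b\otimes(t\times\omega)+v\otimes\omega\big),$$
where $\iota^2=-1$ and $v$ minimises $Q$ of the bracket. This symbol is smooth and $(-1)$-homogeneous, so its kernel $\mathsf N$ is $(-2)$-homogeneous and smooth away from $0$. For divergence-free $\mu$ we have $\operatorname{curl}(\mathsf N*\mu)=\mu$, and the minimality of $v$ gives $\operatorname{div}\mathbb C(\mathsf N*\mu)=0$.

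For a straight line with Burgers vector $b$ and direction $t$ we obtain a field $\beta_{b,t}$. It is invariant along $t$, $(-1)$-homogeneous and smooth off the line, and its Fourier transform in $t^\perp$ is $\hat{\mathsf N}[b\otimes t]$.

Fix a radial $\phi^0\in C_c^\infty(B_1)$ such that $\phi=\Delta^2\phi^0$ satisfies $\int_0^\infty\hat\phi(s)^2\frac{ds}s=1$. Let $\phi_r=r^{-3}\phi(\cdot/r)$. By Plancherel's formula and (1.3),
$$\int_{t^\perp}Q(\beta_{b,t}*\phi)=\psi(b,t).\tag{3.3}$$
We write $Q^*(\sigma)=\frac12\mathbb C^{-1}\sigma:\sigma$ for symmetric $\sigma$.

**Lemma 3.2.** *Let $I$ be a segment on a line $\Lambda$ with direction $t$, let $b\in\mathbb R^3$, and let $\rho\ge8r$. There is a symmetric $\chi\in C_c^\infty$ such that $\chi$ and $A=(\operatorname{curl}\chi*\phi_r)^T$ are supported in the $\rho$-neighbourhood of $I$, $|\nabla^l\chi|\le C|b|r^{1-l}$ for $l\le3$, and*
$$\langle b\otimes[\![\Lambda]\!],A\rangle-\int Q^*(\operatorname{inc}\chi)\ge\psi(b,t)|I|-C|b|^2\Big(r+\frac r\rho|I|\Big).$$

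*Proof.* By scaling take $r=1$. Let $d$ be the distance to $\Lambda$ and let $\chi^0=\operatorname{inc}(\mathbb C\beta_{b,t}*\phi^0)$. Then
$$\operatorname{inc}\chi^0=\mathbb C\beta_{b,t}*\phi,\qquad|\nabla^l\chi^0|\le C|b|(1+d)^{-3-l}.$$
By (3.3), $\int_{t^\perp}Q^*(\operatorname{inc}\chi^0)=\psi(b,t)$. Integrating by parts in $t^\perp$, the field $A^0=(\operatorname{curl}\chi^0*\phi)^T$ satisfies, on $\Lambda$,
$$b\cdot A^0t=\int_{t^\perp}\beta_{b,t}:\operatorname{curl}A^0=2\psi(b,t).$$
Multiply $\chi^0$ by a cut-off in $x\cdot t$ which equals $1$ along $I$ and vanishes at distance $1$ from it. Multiply it also by a cut-off in $d$ which equals $1$ for $d\le\rho/4$ and vanishes for $d\ge\rho/2$. The first cut-off produces an error at most $C|b|^2$, and the second an error at most $C|b|^2|I|/\rho$. ∎

**Lemma 3.3.** *As $r_0/\varepsilon\to\infty$, uniformly in $E$,*
$$\int_{r_0}^\infty\int Q(E_\varepsilon*\phi_r)\,dx\,\frac{dr}r\le(1+o(1))\,\varepsilon\,\mathcal E^{\rm el}.$$

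*Proof.* Take $\varepsilon=1$, and let $\tilde E$ and $\tilde{\mathbb K}$ be the Fourier series of $E$ and $\mathbb K$. The periodisation of $|\hat1_{P_0}|^2$ is the constant $4$. Hence the left-hand side and $\mathcal E^{\rm el}$ are the integrals over $\mathbb R^3$, with respect to $(2\pi)^{-3}|\hat1_{P_0}|^2dq$, of
$$\tfrac12\,g(q)\,\mathbb C\tilde E:\overline{\tilde E}\quad\text{and}\quad\tfrac12\,\tilde{\mathbb K}\tilde E:\overline{\tilde E},\qquad\text{where } g(q)=\int_{r_0|q|}^\infty\hat\phi(s)^2\frac{ds}s\le1 .$$
For $|q|\le r_0^{-1/2}$ we have $\mathbb C\le(1+o(1))\tilde{\mathbb K}$. For the other $q$ we have $g=o(1)$ and $\mathbb C\le C\tilde{\mathbb K}$. ∎

## 4. Coarse-graining of the dislocations

In this section $F_\varepsilon(u,\xi)\le C_0$, so that
$$\varepsilon\sum\lambda^2+\varepsilon\sum|B|\le CL.\tag{4.1}$$

### 4.1. Random decimation

Let $J=\lfloor\log_2\frac1\varepsilon\rfloor$, and let $y$ be uniformly distributed in $\mathcal L/2^J\mathcal L$. For $0\le j\le J$, the *lattice of level $j$* is $\varepsilon(y+2^j\mathcal L)$. It has its own bonds, triangles, planes and cells, and its scale is $h_j=2^j\varepsilon$.

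Any three of the heights $m_k\cdot y$ are independent and uniform modulo $2^J$. Therefore, given the lattice of level $j$, and for $D\ge1$:

- a plane of level $j$ has level $j+n$ with probability $2^{-n}$;
- a bond of level $j$ lies in a bond of level $j+n$ with probability $4^{-n}$;
- a point is within $Dh_j$ of a plane of level $j+n$ with probability at most $CD2^{-n}$, and within $Dh_j$ of a bond of level $j+n$ with probability at most $CD^24^{-n}$.

A bond of level $j$ consists of $2^j$ collinear bonds. Let $\xi^j,\beta^j,\lambda^j$ be the sums of $\xi,\beta,\lambda$ over them, and let $s^j\in\{0,1,2\}$ be the sum of $s$ modulo $3$. Then $\xi^j$ satisfies (1.1) with labels $s^j$.

Let $\mu^j$ be the dislocation measure of $\xi^j$, let $\mathcal T_j$ be its set of charged triangles, and let $\Gamma_j$ be the union of their dual edges. The flow $\mu^{j+1}$ is obtained from $\mu^j$ by moving the centre of each cell to the centre of the larger cell containing it. By (2.1),
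$$|\langle\mu_\xi-\mu^j,A\rangle|\le C\|\operatorname{curl}A\|_\infty\sum_{l<j}h_l^2\sum_{T\in\mathcal T_l,\ \operatorname{dist}(T,\operatorname{supp}A)\le Ch_l}|B(T)|.\tag{4.2}$$
We set
$$M_j=h_j\sum_{T\in\mathcal T_j}|B(T)|^{3/4},\qquad N_j=h_j\,\#\mathcal T_j\le CM_j.$$
A triangle of level $j+1$ is the union of four triangles of level $j$, and $B$ is additive. Each plane survives to the next level with probability $\frac12$. Hence $\mathbb EM_j$ and $\mathbb EN_j$ are nonincreasing in $j$.

### 4.2. The a priori estimate

**Proposition 4.1.** *For $0\le j\le J$ we have $\mathbb EM_j\le CL/(j+1)$. Consequently*
$$\sum_{l\le j}h_l^{1/2}\,\mathbb EM_l\le Ch_j^{1/2}\,\frac{L}{j+1}.\tag{4.3}$$

*Proof.* Let $K=2^n$, with $n$ to be fixed, and let $T\in\mathcal T_{j+n}$. We apply Lemma 2.2 to $\beta^j$ and $T$.

For $a>0$ we have $|\lambda^j|\le a+\tilde\lambda^j$, where $\tilde\lambda^j$ is the sum of $|\lambda|1_{\{|\lambda|>a2^{-j}\}}$ along the bond. The sum in Lemma 2.2 contains at most $CK$ bonds, and $|B(T)|\ge\sqrt2/3$. So for $a=cK^{-2}$ the terms $a$ can be absorbed, and
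$$|B(T)|\le CK\Big({\sum}'\tilde\lambda^j+{\sum}'|B|\Big).$$
If the first sum is the larger one, we use $|B(T)|^{3/4}\le C|B(T)|$. Otherwise we use the subadditivity of the power $3/4$. In both cases
$$|B(T)|^{3/4}\le CK{\sum}'\tilde\lambda^j+CK^{3/4}{\sum}'|B|^{3/4}.$$
A given bond or triangle of level $j$ enters these sums for at most $C$ triangles $T$, and only with conditional probability $CK^{-2}$. Multiplying by $h_{j+n}=Kh_j$ and summing over $T$, we get
$$\mathbb EM_{j+n}\le CK^{-1/4}\,\mathbb EM_j+C\varepsilon\,2^{-j}\sum|\lambda|1_{\{|\lambda|>a2^{-j}\}},$$
where the last sum runs over all bonds of level $0$.

Fix $n$ with $CK^{-1/4}\le\frac12$ and sum over $j\le J-n$. Since $\sum_j2^{-j}1_{\{2^{-j}<|\lambda|/a\}}\le2|\lambda|/a$, the bound (4.1) gives
$$\sum_{j=0}^J\mathbb EM_j\le2nM_0+C\varepsilon\sum\lambda^2\le CL.$$
The claim follows by monotonicity. ∎

### 4.3. Straight isolated arcs

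Fix $\delta\in(0,\frac1{12})$. From now on $j$ is also random, uniform among the integers in $[\delta J,(1-\delta)J]$ and independent of $y$. For each value of $j$ we have $\mathbb EM_j\le C_\delta$.

**Proposition 4.2.** *Let $\tau,\eta>0$. For every sufficiently large $n$, and then every sufficiently small $\varepsilon$, the following holds. Let $i$ be uniform in $\{n+1,\dots,2n\}$ and independent of $y,j$, and let $\ell=2^ih_j$. There is a random family of edge-disjoint paths $\alpha\subset\Gamma_j$, called arcs, with these properties.*

*(a) Each arc has $2^i$ edges and joins the centres of two octahedra. Its inner vertices have degree two in $\Gamma_j$, and its chord $I_\alpha$ satisfies $c\ell\le|I_\alpha|\le\ell$.*

*(b) The constant speed parametrisations of $\alpha$ and $I_\alpha$ differ by at most $\tau\ell$.*

*(c) For $x\in\alpha$ we have $\operatorname{dist}(x,\Gamma_j\setminus\alpha)\ge c\operatorname{dist}(x,\partial\alpha)$.*

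*(d) The expected length of $\Gamma_j\setminus\bigcup\alpha$ is at most $\eta$.*

*The constant $c$ is absolute.*

*Proof.* Let $D=2^{2n}$ and $R=2^{n'}$, where $n'$ will be chosen after $n$.

*Step 1: Coplanar neighbours are rare.* Call $T\in\mathcal T_j$ *crowded* if there is another $T'\in\mathcal T_j$ in the same plane within distance $2Rh_j$. Note that $2Rh_j$ bounds the diameter of the cells of level $j+n'$.

Take $n''$ much larger than $n'$. Suppose that $T\in\mathcal T_j$ lies in a triangle of level $j+n''$, and let $z(T)$ be the number of elements of $\mathcal T_j$ in that triangle. Then $\#\mathcal T_{j+n''}\le\sum1/z(T)$, the sum being over all such $T$.

Let $T$ be crowded, and condition on its plane having level $j+n''$. The other planes of that level separate $T$ from $T'$ with probability at most $CR2^{-n''}\le\frac12$. So the conditional expectation of $1/z(T)$ is at most $\frac34$, and
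$$\tfrac14\,\mathbb E\big[h_j\#\{T\text{ crowded}\}\big]\le\mathbb E[N_j-N_{j+n''}]\le\frac{C_\delta\,n''}{J}.\tag{4.4}$$
The last inequality holds because the average over $j$ telescopes.

Call a closed cell $V$ of level $j+n'$ *calm* if it contains no two coplanar triangles of $\mathcal T_j$. A cell that is not calm contains a crowded triangle, and it contains at most $CR^3$ triangles of level $j$. We discard the edges dual to the triangles in such cells. By (4.4), their expected length tends to $0$ with $\varepsilon$.

*Step 2: Structure in a calm cell.* Consider the edges dual to the triangles of $\mathcal T_j$ in a calm cell $V$. They form a forest, because a closed path would cross some plane twice. By Kirchhoff's law, the leaves correspond to charged triangles on $\partial V$. There are at most eight of these, one for each face. So the forest consists of at most $13$ paths $P$ whose inner vertices have degree two. None of them crosses a plane twice.

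If the forest is not empty, some face of $V$ contains exactly one charged triangle, and so this face is itself charged. The expected number of such cells, multiplied by $h_j$, is therefore at most $2\,\mathbb EN_{j+n'}/R\le C_\delta/R$.

*Step 3: Isolation.* Fix one of the paths $P$. For each $k$, it crosses every $k$-plane of level $j$ whose height lies in the range of $m_k\cdot x$ on $P$. Consider an edge of the forest that is not on $P$ but lies within $Dh_j$ of it. Since $V$ is calm, its plane is not crossed by $P$. The height of that plane is thus within $CDh_j$ of an end of the corresponding range. There are at most $CD$ such planes, hence at most $CD$ such edges.

Cut $P$ into *blocks* of $D$ consecutive edges, each starting at the centre of an octahedron, and discard the at most $D+1$ remaining edges. Discard also the blocks within $Dh_j$ of the rest of the forest. This removes at most $CD^4$ edges from each cell. Finally discard the blocks within $Dh_j$ of $\partial V$. Their edges lie within $2Dh_j$ of a plane of level $j+n'$, which has conditional probability at most $CD/R$. The expected length discarded in this step is at most $C_\delta D^4/R$.

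*Step 4: Straightness.* Let $z_0,\dots,z_D$ be the vertices of a remaining block. Let $v(a)=(z_a-z_{a-1})/h_j$, so that $|v|\le1$. Let $v_i$ be the function obtained by averaging $v$ on the dyadic intervals of length $2^i$, and let $\bar n=\lfloor\sqrt n\rfloor$. The differences $v_i-v_{i+1}$ are orthogonal. Hence $\sum_{i=n+1}^{2n}\|v_{i-\bar n}-v_i\|^2\le\bar n$ in the normalised $\ell^2$ norm.

On a dyadic interval of length $2^i$, the path differs from its chord by at most
$$2^{1-\bar n}\ell+h_j\sum|v_{i-\bar n}-v_i|,$$
with the sum taken over that interval. The average of this quantity divided by $\ell$, over the intervals and over $i$, is at most $2^{1-\bar n}+\sqrt{\bar n/n}$.

The arcs are the dyadic pieces with $2^i$ edges that satisfy (b). By Markov's inequality, the other pieces have expected length at most $C_\delta\tau^{-1}(2^{1-\bar n}+\sqrt{\bar n/n})$.

Choosing $n$, then $n'$ and $n''$, and then $\varepsilon$, we obtain (d). Properties (a) and (c) follow from (L2), because an arc on $P$ is at distance at least $Dh_j\ge\ell$ from $\Gamma_j\setminus P$. ∎

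## 5. Domain of the Γ-limit

For a network $\mu=\sum p_k\otimes\zeta_k$ we write $\zeta_k=n_kt\,\mathcal H^1\llcorner\Gamma$ on a common rectifiable set. For $k\le4$ we put $\Sigma_k(\mu)=\Sigma(\zeta_k)$. Then $\mathbb A(\mu)$ is the sum of the masses modulo $3$ of these four currents. For networks and for discrete dislocation measures let
$$\mathrm d(\mu,\mu')=\|\mu-\mu'\|_{\rm flat}+\sum_{k\le4}\|\Sigma_k(\mu)-\Sigma_k(\mu')\|_3 .$$

**Lemma 5.1.** *Modulo $3$, the currents $\Sigma_k(\mu)$ depend only on $\mu$. Every $\mu\in X_{\rm pol}(\Omega)$ has a polygonal representation in which they have multiplicities in $\{0,1,2\}$ and $|n_k|\le C|b|$ for all $k$.*

*Proof.* No direction is orthogonal to three of the $m_k$. So at almost every point at most two of $n_1,\dots,n_4$ are nonzero, and by (L4) they are divisible by $3$ wherever $b=0$. Apply this to the difference of two representations. For $k\le4$, the two cycles $\zeta_k$ differ by three times a $k$-planar cycle, which proves the first claim.

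Since $3p_k\in\mathcal L$, we can reduce the multiplicities of $\Sigma_k$ modulo $3$ and move the difference into $\zeta_5,\zeta_6,\zeta_7$. Then $|n_k|\le2$ for $k\le4$. Hence all $n_k$ vanish where $b=0$, and $|n_k|\le C|b|$. ∎

**Proposition 5.2.** *Let $\mu_n\in X_{\rm pol}(\Omega)$ with $\sup\mathcal F_0(\mu_n)<\infty$. Along a subsequence, $\mathrm d(\mu_n,\mu)\to0$ for some $\mu\in X(\Omega)$, and $\mathbb A(\mu)\le\liminf\mathbb A(\mu_n)$.*

*Proof.* We have $\psi\ge c|b|$ on $\frac13\mathcal L$. So in the representations of Lemma 5.1 the cycles $\zeta_k^n$ have bounded mass, and by (3.1) so do the $\Sigma(\zeta_k^n)$. Along a subsequence they all converge to integral currents. Two linear conditions pass to the limit: $m_k\cdot\zeta_k^n=0$, and the normal of $\Sigma(\zeta^n_k)$ is parallel to $m_k$. Hence the limit $\zeta_k$ is $k$-planar for $k\le4$, and $\Sigma(\zeta_k^n)\to\Sigma(\zeta_k)$ by uniqueness. The inequality is the lower semicontinuity of the mass modulo $3$. ∎

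We will twice use the following remark. Suppose that a polygonal network lies within distance $\sigma$ of $\Omega$, with $\sigma$ small. A homothety of ratio $1-C\sigma$ about a fixed point of $\Omega$ maps it into $X_{\rm pol}(\Omega)$. This does not increase $\mathcal F_0$, and it moves the network by at most $C\sigma\sum\mathbf M(\zeta_k)$ in the distance $\mathrm d$.

**Proposition 5.3.** *For every $\mu\in X(\Omega)$ we have $\mathcal F(\mu)\le\mathcal F_0(\mu)$ and $\mathcal F(\mu)<\infty$.*

*Proof.* Let $\sigma>0$. Through almost every $x\in\Gamma$ there is a $C^1$ curve $\alpha_x$ with
$$\sum_k\big|\zeta_k-n_k(x)[\![\alpha_x]\!]\big|(B_r(x))=o(r).$$
Slices have integer multiplicities. So there are arbitrarily small balls $B=B_r(x)$ with $\partial(\zeta_k\llcorner B)=n_k(x)(\delta_{x^+}-\delta_{x^-})$ for all $k$, where $\{x^\pm\}=\alpha_x\cap\partial B$. If $k\le4$ and $n_k(x)\ne0$, the chord $[x^-,x^+]$ lies in a $k$-plane, because $\int_Bm_k\cdot d\zeta_k=0$. For small $r$, the chord with multiplicities $n_k(x)$ has line energy and masses at most $1+\sigma$ times those in $B$.

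By the Vitali–Besicovitch theorem, finitely many disjoint balls of this kind, of radius at most $\sigma$, leave out a mass at most $\sigma$. In each of them we replace the $\zeta_k$ by the chords. Outside the balls we decompose each $\zeta_k$ into curves and drop the closed ones. We replace each open curve by a path of two segments with the same endpoints and at most twice the length. For $k\le4$ we keep this path in the $k$-plane of the curve. The middle vertices are chosen so that no two segments overlap.

The result is a polygonal network with line energy at most $(1+\sigma)\int\psi+C\sigma$. Each $\zeta_k$ has been changed by cycles of diameter at most $2\sigma$ and bounded total mass, and by a cycle of mass at most $3\sigma$. By (3.1) and the cone construction, $\mathbb A$ and $\mu$ change by $O(\sigma)$. We apply the homothety and let $\sigma\to0$ to get $\mathcal F\le\mathcal F_0$.

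If we also split each chord into non-overlapping paths of two segments with unit multiplicity, the same argument gives $\mathcal F(\mu)\le C\sum\mathbf M(\zeta_k)$. ∎

## 6. Γ-limit of $\mathcal F_\varepsilon$

### 6.1. Statement of the approximation result

Both the compactness and the lower bound follow from one statement.

**Theorem 6.2.** *For all $C_0,\delta>0$ there is $\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$ and $F_\varepsilon(u,\xi)\le C_0$, then there is $\tilde\mu\in X_{\rm pol}(\Omega)$ with*
$$\mathrm d(\mu_\xi,\tilde\mu)\le\delta,\qquad\mathcal F_0(\tilde\mu)\le F_\varepsilon(u,\xi)+\delta.$$

### 6.2. Removing a set of small length

The edges not covered by arcs have small total length, but they may carry very large Burgers vectors. The next lemma removes them and keeps the faults planar.

**Lemma 6.3.** *For all $H,\delta>0$ there is $\eta>0$ with the following property. Let $\mu=\sum p_k\otimes\zeta_k$ be a polygonal network, and let $Z$ be a finite union of segments with $\mathcal H^1(Z)\le\eta$. Assume that the $\zeta_k$ and $Z$ lie within distance $\eta$ of $\Omega$, and that*
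$$\sum_{k\le4}\int_\Gamma|n_k|+\sum_{k\ge5}\int_{\Gamma\setminus Z}|n_k|+\sum_{k\le 7}\int_\Gamma|n_k|^{3/4}\le H.$$
*Then there is $\tilde\mu\in X_{\rm pol}(\Omega)$ with $\mathrm d(\mu,\tilde\mu)\le\delta$ and*
$$\mathcal F_0(\tilde\mu)\le\int_{\Gamma\setminus Z}\psi(b,t)\,d\mathcal H^1+\gamma\mathbb A(\mu)+\delta.$$

*Proof.* Cover $Z$ by finitely many disjoint closed balls of total radius at most $\eta$. The ball growth of [19, Theorem 4.2] yields finite families $\mathcal B(\theta)$, $\theta\ge0$, of disjoint closed balls with total radius at most $e^\theta\eta$. Their unions increase with $\theta$. Apart from finitely many merging times, each ball grows concentrically at the rate $r'=r$.

Let $n(B)=\sum_k\sum_{x\in\Gamma\cap\partial B}|n_k(x)|$. The annuli swept out are disjoint and avoid $Z$, so
$$\int_0^{\frac12|\log\eta|}\sum_{B\in\mathcal B(\theta)}r(B)\,n(B)\,d\theta\le H.$$
We can therefore choose a family whose spheres meet $\Gamma$ transversally and away from its vertices, and for which
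$$\sum r(B)\le\sqrt\eta,\qquad\sum r(B)\,n(B)\le\frac{3H}{|\log\eta|}.$$

In each ball, $\zeta_k$ is a sum without cancellation of closed polygons and of at most $n(B)$ paths with endpoints on $\partial B$. For $k\le4$ each of them lies in a $k$-plane. Delete the closed polygons. Replace each path by two segments through an interior point of $B$, chosen in the same $k$-plane if $k\le4$, and such that no two segments overlap.

The new network has line energy at most $CH/|\log\eta|$ in the balls. By (3.1), the $\Sigma_k$ have changed by a mass at most $CH\sqrt\eta$. Applying Lemma 3.1 in each ball, the power $3/4$ of the flat distance to $\mu$ is at most $CH\eta^{1/4}$. The new cycles have mass at most $CH$ and lie within $3\sqrt\eta$ of $\Omega$. A homothety completes the proof. ∎

### 6.3. Proof of the compactness and the lower bound

*Proof of Theorem 6.2.* It suffices to prove the estimates with $C\delta$ in place of $\delta<\frac1{12}$. The parameters are chosen in the order $\delta,H,\eta,\kappa,n,\varepsilon$. The number $H=H(\delta)$ is fixed in Step 5, $\eta$ is given by Lemma 6.3, and $\kappa$ is small.

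We use the arcs of Proposition 4.2 with $\tau=\kappa^2$, and with $\kappa$ as the bound in (d). Let $\vartheta$ be uniform in $[0,1]$ and independent of $y,j,i$. Set
$$r=2^\vartheta\kappa\,\ell,\qquad\rho=\sqrt\kappa\,\ell .$$
By (a), the multiplicity of $\mu^j$ is a constant $b_\alpha$ along each arc. Let $t_\alpha$ be the direction of its chord.

*Step 1: Selection of the arcs.* Let $I'_\alpha$ be the chord shortened by $C_1\rho$ at both ends, and let $U_\alpha$ be the $2\rho$-neighbourhood of $I_\alpha'$. By (b), each point of $U_\alpha$ is within $3\rho$ of a point $x\in\alpha$ with $\operatorname{dist}(x,\partial\alpha)\ge(C_1-1)\rho$. If $C_1$ is a large absolute constant, (c) shows that the $U_\alpha$ are pairwise disjoint and that $\Gamma_j\cap U_\alpha\subset\alpha$. Let
$$Y_\alpha=\sum_{l<j}h_l^2\sum_{T\in\mathcal T_l,\ T\subset U_\alpha}|B(T)|.$$
We discard the arcs with $Y_\alpha>\tau\ell^2$ or $|b_\alpha|>L$. Their total length is at most
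$$\ell\sum_\alpha\Big(\frac{Y_\alpha}{\tau\ell^2}\Big)^{3/4}+L^{-3/4}M_j\le\tau^{-3/4}\ell^{-1/2}\sum_{l<j}h_l^{1/2}M_l+L^{-3/4}M_j .$$
By (4.3), its expectation is at most $C_\delta(\tau^{-3/4}2^{-n/2}+L^{-3/4})\le\kappa$. From now on we consider only the remaining arcs.

*Step 2: Energy of the arcs.* Let $\chi_\alpha,A_\alpha$ be given by Lemma 3.2 for $I'_\alpha$ and $b_\alpha$. Then $|\operatorname{curl}A_\alpha|\le C|b_\alpha|/r$.

By (b), the arc and its chord bound a surface of area at most $C\tau\ell^2$. For large $n$ we have $h_j\ll\rho$, so the triangles that occur in (4.2) for $A_\alpha$ lie in $U_\alpha$. Hence
$$|\langle\mu_\xi-b_\alpha\otimes[\![I_\alpha]\!],A_\alpha\rangle|\le C\frac{|b_\alpha|}r\big(Y_\alpha+|b_\alpha|\tau\ell^2\big)\le C\kappa|b_\alpha|^2\ell.$$
Let $\chi=\sum\chi_\alpha$ and $A=\sum A_\alpha$. The supports are disjoint and $\psi\ge c|b|^2$, so Lemma 3.2 gives
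$$\langle\mu_\xi,A\rangle-\int Q^*(\operatorname{inc}\chi)\ge(1-C\sqrt\kappa)\sum_\alpha\psi(b_\alpha,t_\alpha)|I_\alpha|.\tag{6.1}$$

Next apply Lemma 2.3 to $\chi*\phi_r$. We have $|\nabla^l\chi|\le CLr^{1-l}$ and $|\bigcup U_\alpha|\le C\ell^2N_j$. By (4.1), $\int|E_\varepsilon|^2+|\mu_\xi|(\mathbb R^3)\le CL$. So $\langle\mu_\xi,A\rangle$ differs from $\int\operatorname{inc}\chi:(E_\varepsilon*\phi_r)$ by at most
$$C_\kappa\,\frac\varepsilon r\,L^2\big(1+N_j^{1/2}\big).$$
Since $\varepsilon/r\le C_\kappa\varepsilon^\delta$, this error tends to $0$ in expectation. By Young's inequality, the left-hand side of (6.1) is at most $\int Q(E_\varepsilon*\phi_r)$ plus this error.

Given $i$, the variable $\log r$ is uniform on an interval of length $(1-2\delta+o(1))L$. Lemma 3.3 therefore yields
$$(1-C\sqrt\kappa)\,\mathbb E\sum_\alpha\psi(b_\alpha,t_\alpha)|I_\alpha|\le\frac1{1-2\delta}\,\frac\varepsilon L\,\mathcal E^{\rm el}+o(1).\tag{6.2}$$

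*Step 3: Area of the faults.* A *run* is a maximal sequence of consecutive bonds with label $1$ on an oriented lattice line. There are $\mathcal E^{\rm hcp}/2$ runs. By (2.2) and (4.1), they contain at most $CL\varepsilon^{-2}$ bonds in total.

An oriented bond of level $j$ with $s^j\ne0$ contains a bond of some run. A run of $a$ bonds lies on a line of level $j$ with probability $4^{-j}$. In that case it meets on average $1+(a-1)2^{-j}$ bonds of level $j$. Each of these contributes an area at most $h_j^2/\sqrt3$ by (L3). So the area $\mathbb A^j$ of the discrete faults of level $j$ satisfies
$$\mathbb E\,\mathbb A^j\le\frac{\varepsilon^2}{2\sqrt3}\,\mathcal E^{\rm hcp}+CL\varepsilon^{\delta}.\tag{6.3}$$

*Step 4: Construction of a network.* Write $\mu^j=\sum p_k\otimes\zeta_k^j$ as in Lemma 2.1. Each $\zeta^j_k$ is carried by $\Gamma_j$, so it has a constant multiplicity on each arc. Let $k\le4$, and suppose that this multiplicity is nonzero. Then the arc stays in one $k$-slab. By (L1) and (a), its endpoints lie on the mid-plane of that slab, and so does its chord.

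For $k\ge5$, let $\zeta_k'$ be obtained from $\zeta_k^j$ by replacing each arc with its chord. For $k\le4$, let $\zeta_k'$ be obtained from $\bar\zeta_k^j$ by replacing each projected arc with the same chord. Then $\mu'=\sum p_k\otimes\zeta_k'$ is a polygonal network within $o(1)$ of $\Omega$. There are at most $N_j/\ell$ arcs and $|n_k|\le2$ for $k\le4$, so (3.1) gives
$$\mathbb A(\mu')\le\mathbb A^j+C\ell N_j.\tag{6.4}$$

Let $Z$ be the union of the edges of $\Gamma_j$ outside the arcs, of their projections occurring in the $\bar\zeta_k^j$, and of the ends $I_\alpha\setminus I'_\alpha$. Outside $Z$, the network $\mu'$ consists of the disjoint segments $I'_\alpha$ with Burgers vectors $b_\alpha$. For small $\kappa$,
$$\mathbb E\,\mathcal H^1(Z)\le C\kappa+C_\delta\sqrt\kappa\le\delta\eta.\tag{6.5}$$

It remains to compare $\mu'$ with $\mu_\xi$. Let $Y=\sum_{l<j}h_l^{1/2}M_l+\ell^{1/2}M_j$. By (4.3), $\mathbb EY\to0$. Projecting an edge costs at most $Ch_j^2|B|$ in the flat norm, and straightening an arc costs at most $C\ell^2|b_\alpha|$. Together with (4.2), this gives $\|\mu_\xi-\mu'\|_{\rm flat}^{3/4}\le CY$.

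For $k\le4$, the flow $\zeta_k^{l+1}$ agrees modulo $3$ with the image of $\zeta_k^l$ under the map of cell centres used in (4.2). Hence $\bar\zeta_k^0-\zeta_k'$ bounds, modulo $3$, a polyhedral chain of mass at most $C\sum_{l<j}h_lN_l+C\ell N_j\le CY$. By (3.2),
$$\mathrm d(\mu_\xi,\mu')\le CY\quad\text{whenever }Y\le1.\tag{6.6}$$

*Step 5: Conclusion.* Let $\Psi=\sum\psi(b_\alpha,t_\alpha)|I_\alpha|+\gamma\mathbb A(\mu')$. By (6.2)–(6.4), $\mathbb E\Psi\le F_\varepsilon(u,\xi)+C\delta$ for small $\kappa$ and $\varepsilon$.

By Markov's inequality, the event $\Psi\le(1+4\delta)\mathbb E\Psi$ has probability at least $4\delta/(1+4\delta)>3\delta$. Each of the inequalities
$$M_j\le C_\delta/\delta,\qquad\mathcal H^1(Z)\le\eta,\qquad Y\le\delta$$
fails with probability at most $\delta$. So there is an outcome for which all four hold.

For this outcome, the sum in the hypothesis of Lemma 6.3 is at most $C(M_j+\Psi)$. This is bounded by a number $H$ that depends only on $\delta$ and $C_0$. Lemma 6.3 applied to $\mu'$ and $Z$, together with (6.6), gives the required $\tilde\mu$. ∎

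*Proof of Theorem 1.1(i) and (ii).* We may assume that $\mathcal F_\varepsilon(\mu_\varepsilon)$ is bounded. Theorem 6.2 provides $\tilde\mu_\varepsilon\in X_{\rm pol}(\Omega)$ with $\mathrm d(\mu_\varepsilon,\tilde\mu_\varepsilon)\to0$ and $\mathcal F_0(\tilde\mu_\varepsilon)\le\mathcal F_\varepsilon(\mu_\varepsilon)+o(1)$. Then (i) follows from Proposition 5.2, and (ii) from the definition of $\mathcal F$. ∎

### 6.4. Proof of the upper bound

*Proof of Theorem 1.1(iii).* By a diagonal argument, it suffices to reach the value $\mathcal F_0(\mu)$ for $\mu\in X_{\rm pol}(\Omega)$. Constants may now depend on $\mu$.

*Step 1: The slip.* Use the representation of Lemma 5.1. In each plane carrying a fault, $\Sigma_k$ is the sum of two polygonal sets: the set where its multiplicity is at least $1$, and the set where it equals $2$. For $k\ge5$, fill $\zeta_k$ by a cone. This gives $\mu=\sum_a b_a\otimes[\![\partial\Pi_a]\!]$, with finitely many oriented planar polygonal sets $\Pi_a\Subset\Omega$ and with $b_a\in\{p_1,\dots,p_7\}$. Let $d$ be the distance to $\bigcup\partial\Pi_a$.

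Translate each $\Pi_a$ by a generic vector $z_a$ with $|z_a|\le C\varepsilon$. Do this so that the two sets coming from one $k$-plane lie inside two adjacent $k$-slabs of $\varepsilon\mathcal L$. Using signed intersection numbers, define
$$\xi(x,y)=\sum_ab_a\operatorname{int}\big(\varepsilon[x,y],\Pi_a+z_a\big).$$
For small $\varepsilon$, each slab contains at most one fault set of its own family. Hence (1.1) holds with labels in $\{0,1\}$.

The vector $B(T)$ is the flux of $\sum b_a\otimes[\![\partial\Pi_a+z_a]\!]$ through $\varepsilon T$. It is bounded, and it is nonzero for at most $C/\varepsilon$ triangles. So $\varepsilon\mathcal E^{\rm core}\le C$, and $\|\mu_\xi-\mu\|_{\rm flat}\le C\varepsilon$ by (2.1).

A lattice line that crosses a fault at a point where $d>C\varepsilon$ has exactly one run there, of one or two bonds. For each of the three transversal directions there are $1/(\sqrt3\varepsilon^2)$ lines per unit area. Therefore
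$$\frac{\varepsilon^2}{2\sqrt3}\,\mathcal E^{\rm hcp}=\mathbb A(\mu)+O(\varepsilon).$$

*Step 2: The displacement.* Let $\varphi_\varepsilon$ be a standard mollifier and let $\beta_\varepsilon=\mathsf N*\mu*\varphi_\varepsilon$. Then
$$|\nabla^l\beta_\varepsilon|\le C(\varepsilon+d)^{-1-l}(1+d)^{-1},\qquad l=0,1.\tag{6.7}$$
Let $S=\sum b_a\otimes\mathbf n_a\mathcal H^2\llcorner\Pi_a$, where $\mathbf n_a$ is the unit normal. Since $\operatorname{curl}S=\mu$, the field $S*\varphi_\varepsilon-\beta_\varepsilon$ is a gradient. The line integral of $S*\varphi_\varepsilon$ along $\varepsilon[x,y]$ is
$$\sum_ab_a\int\varphi_\varepsilon(z)\operatorname{int}(\varepsilon[x,y],\Pi_a+z)\,dz.$$
The sets $\Pi_a+z$ and $\Pi_a+z_a$ are the bases of a prism. Their intersection numbers with a bond differ by two terms. One is the increment along the bond of the signed indicator function of the prism. The other is the intersection number with the lateral boundary, which is bounded and vanishes where $d>C\varepsilon$. Consequently there is $u$ such that
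$$\beta(x,y)=\int_{\varepsilon[x,y]}\beta_\varepsilon\,t\,d\mathcal H^1+O(1)\,1_{\{d(\varepsilon x)\le C\varepsilon\}}.$$
By (6.7), $E(x)$ differs from $\varepsilon\beta_\varepsilon^{\rm sym}(z)$ by at most $C\varepsilon^2(\varepsilon+d)^{-2}(1+d)^{-1}$ whenever $|z-\varepsilon x|\le C\varepsilon$. Since $\int\varepsilon(\varepsilon+d)^{-3}(1+d)^{-2}\,dx\le C$, we obtain
$$\varepsilon\,\mathcal E^{\rm el}=\int Q(\beta_\varepsilon)+O(1).$$

*Step 3: The elastic energy.* The remaining computation is classical, compare [10]. Write $\mu$ as a sum of segments $\mu_e$ that meet only at their endpoints. We have $|\mathsf N*\mu_e*\varphi_\varepsilon|\le C/(d_e(1+d_e))$, where $d_e$ is the distance to the segment. The product of two such bounds for different segments is integrable, so the mixed terms in $\int Q(\beta_\varepsilon)$ are $O(1)$.

For one segment with data $b,t$ and length $\ell$, the diagonal term is
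$$\frac1{(2\pi)^3}\int|\hat\varphi(\varepsilon q)|^2\,\frac{4\sin^2(\ell\,q\cdot t/2)}{(q\cdot t)^2}\,Q\big(\iota\hat{\mathsf N}(q)[b\otimes t]\big)\,dq .$$
On the plane $q\cdot t=\sigma$, the integral of the first factor times the last equals $4\pi^2\psi(b,t)L+O(1+|\log|\sigma||)$, by (1.3). The middle factor has integral $2\pi\ell$ in $\sigma$. So the term equals $\psi(b,t)\,\ell L+O(1)$. Altogether $F_\varepsilon(u,\xi)\to\mathcal F_0(\mu)$. ∎

## 7. Proof of Theorem 1.2

*Step 1: Proof of (i).* The finiteness and the upper bound are Proposition 5.3. The function $\psi_*$ is the restriction to the matrices $b\otimes t$ of a nonnegative supremum of linear functions. Hence $\mu\mapsto\int\psi_*$ is lower semicontinuous under weak\* convergence of measures. Moreover $\psi_*\le\psi$ on admissible pairs. The lower bound now follows from Proposition 5.2.

*Step 2: Reduction of (ii).* For isotropic $\mathbb C$, formula (1.3) gives $\psi=\frac G{4\pi(1-\nu)}(|b|^2-\nu(b\cdot t)^2)$. We multiply all Burgers vectors by $3$ and drop the constant. Thus
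$$b\in\mathcal L,\qquad\psi(b,t)=|b|^2-\nu(b\cdot t)^2\ge\tfrac23|b|^2 .$$
Let $(b_0,t_0)$ be admissible with $|b_0|^2\in\{2,4,6\}$. By (i), it suffices to find a matrix $A$ with $b_0\cdot At_0=\psi(b_0,t_0)$ and
$$|b\cdot At|\le\psi(b,t)\quad\text{for all admissible }(b,t).\tag{7.1}$$

If $(b,t)$ is admissible, then $b$ is congruent modulo $3$ to a combination of those $2m_k$ that are orthogonal to $t$. The classes $\pm2m_k$, $\pm2(m_k-m_l)$ and $\pm2(m_k+m_l)$ have no, one and two vanishing coordinates, respectively. So, up to cubic symmetry, the short admissible pairs are
$$b=(1,1,0),\ t\parallel(1,-1,0);\qquad b=(2,0,0),\ t\parallel(0,1,\pm1);\qquad b=(2,1,1),\ t\perp(1,-1,-1).$$
In particular $\psi=|b|^2$ for admissible pairs with $|b|^2\le4$.

*Step 3: Stair-rod and Hirth dislocations.* Let $b_0=(1,1,0)$ or $(2,0,0)$, and take $A=b_0\otimes t_0$. If $|b|^2\le4$, then $|b\cdot b_0|\le|b|^2$. If $|b|^2\in\{6,8\}$, then $|b\cdot b_0|\le4\le\frac23|b|^2$. If $|b|\ge3$, then $|b\cdot b_0|\le2|b|\le\frac23|b|^2$. This proves (7.1).

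*Step 4: Shockley dislocations.* Let $b_0=(2,1,1)$ and $t_0\perp m_2$. Consider
$$f(z)=6|z|-\nu\frac{(b_0\cdot z)^2}{|z|}.$$
It is axisymmetric, and its angular profile $f_0(\theta)=6(1-\nu\cos^2\theta)$ satisfies $f_0+f_0''=6(1-2\nu+3\nu\cos^2\theta)\ge0$. So $f$ is convex. The vector $g=\nabla f(t_0)$ is orthogonal to $m_2$. It satisfies $g\cdot t_0=f(t_0)$, and $|g\cdot t|\le f(t)\le6$ for all unit vectors $t$.

Take $A=\frac16b_0\otimes g$. Then (7.1) holds for $b=\pm b_0$. For the other $b$ we may assume $c:=b\cdot b_0\ge0$, and then $|b\cdot At|=\frac c6|g\cdot t|\le c$.

If $|b|^2\le4$, then $c\le|b|^2$, except for $b=(1,1,0)$ and $b=(1,0,1)$, where $c=3$. In these two cases the projection of $t$ onto $m_2^\perp$ has length $1/\sqrt3$. Hence $|b\cdot At|\le\sqrt3<2$.

Now let $|b|^2\ge6$ and $b\ne b_0$. Then $d=|b|^2-c$ is a positive integer. Since $|g\cdot t|\le f(t)$ and $0\le\nu\le\frac13$, it suffices to show that
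$$St\cdot t\le3d,\qquad\text{where }S=b\otimes b-\tfrac c6\,b_0\otimes b_0 .$$
The eigenvalues of $S$ are $0$ and the roots of $X^2-dX-\Delta$, with
$$\Delta=c\big(|b|^2-\tfrac{c^2}6\big)=cd+c^2\big(1-\tfrac c6\big).$$
They are at most $3d$ if $\Delta\le6d^2$. From $c^2\le6(c+d)$ we get $c\le6+d$, and $c^2(1-\frac c6)\le\frac{16}3$. Thus $\Delta\le d^2+6d+\frac{16}3$, which is at most $6d^2$ when $d\ge2$.

If $d=1$, then $2\le|b-b_0|^2=8-|b|^2$. So $|b|^2=6$ and $c=5$, and up to exchanging the last two coordinates $b=(1,2,1)$. Admissibility forces $t\perp(1,-1,1)$, that is, $t=x(1,2,1)+y(1,0,-1)$. Then
$$3|t|^2-St\cdot t=\tfrac16\big(17x^2+50xy+41y^2\big)\ge0,$$
because $25^2<17\cdot41$. This proves (7.1) and the theorem. ∎
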